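\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\fa}{\varphi}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\allowdisplaybreaks

\title{The stochastic heat equation, its infinite invariant measures and their classification}
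\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Funaki and Quastel proved that a geometric Brownian motion with drift, whose height is distributed under Lebesgue measure, is invariant for the multiplicative stochastic heat equation on $\R$. They expected these to be all the extremal invariant measures. Modulo height shifts this is now a theorem. We show that it is false for the solution itself, and we correct it.

The law of $\exp\{r+B(x)+cx-\la|x|/2\}$, with $r$ distributed under $e^{-\la r}dr$, is an eigenmeasure of the equation with exponent $\la(\la^2+12c^2-1)/24$. It is therefore invariant along the whole ellipse $\la^2+12c^2=1$, as well as for $\la=0$. Conversely, every locally finite invariant measure whose height marginal grows subexponentially at $+\infty$ is a unique mixture of these invariant measures with $\la\ge0$. The growth condition is sharp: at every exponential growth rate there are infinitely many further invariant measures. The classification rests on an integration by parts formula for shears of the noise, which forces backward polymers to coalesce.
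\end{abstract}

\section{Introduction and main results}

We consider the stochastic heat equation (SHE)
\begin{equation}\label{she}
\partial_tZ=\tfrac12\partial_x^2Z+Z\dot W(t,x),\qquad x\in\R,
\end{equation}
driven by a space-time white noise. The function $h=\log Z$ is the Cole-Hopf solution of the KPZ equation. The natural state space is
\[
\X=\Big\{f\in C(\R,(0,\infty));\ \int_\R e^{-ax^2}f(x)\,dx<\infty\text{ for all }a>0\Big\},
\]
see \cite{AJRS}. We denote the transition semigroup on $\X$ by $P_t$, and the solution starting from $f$ by $Z^f$.

Let $B$ be a two-sided Brownian motion with $B(0)=0$. Let $\mu^c$ be the law of $e^{r+B(x)+cx}$, where $r$ is distributed under Lebesgue measure. Funaki and Quastel \cite[Theorem 1.2]{FQ} proved that $\mu^c$ is invariant for \eqref{she}. They expected that, up to constant factors, the $\mu^c$ are all the extremal invariant measures of the process $Z(t)$; see \cite[Remark 1.1]{FQ}.

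For the recentered process $h(t,\cdot)-h(t,0)$, the invariance goes back to \cite{BG}. The classification for that process was carried out by Janjigian, Rassoul-Agha and Sepp\"al\"ainen \cite{JRS} and completed by Dunlap and Sorensen \cite[Corollary 1.2]{DS}: every invariant probability measure is a mixture of laws of Brownian motions with drift. This answers the question among measures which are unchanged by the height shifts $f\mapsto e^sf$. An invariant measure of $Z(t)$ need not have this symmetry, and our purpose is to treat the question without it.

To state the results, write $f\in\X$ as $f=e^ru$ with $r=\log f(0)$ and $u(0)=1$. A Borel measure $m$ on $\X$ is called \emph{locally finite} if $m(|r|\le R)<\infty$ for all $R$. It is an \emph{eigenmeasure with exponent} $\La$ if $mP_t=e^{\La t}m$ for all $t\ge0$; the invariant measures are those with $\La=0$. It is \emph{homogeneous of degree} $\la$ if $m=e^{-\la r}dr\otimes\nu(du)$ with a finite measure $\nu$. In this case linearity gives $mP_t=e^{-\la r}dr\otimes\nu T_t^\la$, where
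\begin{equation}\label{tilt}
\nu T^\la_t(G)=\int\nu(du)\,\E\Big[Z^u(t,0)^\la\,G\Big(\frac{Z^u(t,\cdot)}{Z^u(t,0)}\Big)\Big].
\end{equation}
For $\la,c\in\R$, let $\nu^{\la,c}$ be the law of $\exp\{B(x)+cx-\la|x|/2\}$, and set
\[
m^{\la,c}=e^{-\la r}dr\otimes\nu^{\la,c},\qquad \La(\la,c)=\frac{\la(\la^2+12c^2-1)}{24}.
\]
Since $m^{0,c}=\mu^c$, our first result contains the invariance theorem of \cite{FQ}.

\begin{thm}\label{thm:eigen}
For all $\la,c\in\R$ and $t\ge0$, we have $m^{\la,c}P_t=e^{\La(\la,c)t}m^{\la,c}$. In particular, $m^{\la,c}$ is invariant if and only if $\la=0$ or $\la^2+12c^2=1$.
\end{thm}

The main result is the following converse.

\begin{thm}\label{thm:class}
Let $m$ be a locally finite eigenmeasure with exponent $\La$.\\
{\rm(1)} We have $m=\int m_\la\,\pi(d\la)$, where $m_\la$ is a homogeneous eigenmeasure of degree $\la$ with exponent $\La$.\\
{\rm(2)} Assume that
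\begin{equation}\label{growth}
\liminf_{R\to\infty}\frac1R\log m(0\le r\le R)\le0.
\end{equation}
Then $m=\int m^{\la,c}\,\Pi(d\la,dc)$ for a unique finite measure $\Pi$ on the set $\{(\la,c);\ \la\ge0,\ \La(\la,c)=\La\}$.
\end{thm}

\begin{cor}\label{cor}
Up to constant factors, the extremal locally finite invariant measures satisfying \eqref{growth} are exactly
\[
\mu^c\quad(c\in\R)\qquad\text{and}\qquad m^{\la,\pm\sqrt{(1-\la^2)/12}}\quad(0<\la\le1).
\]
If $m(-R\le r\le0)$ also grows subexponentially, only the $\mu^c$ remain.
\end{cor}

One might hope that, without \eqref{growth}, it suffices to add the other half of the ellipse. This is not the case, and \eqref{growth} cannot be weakened to a bound $O(e^{\e R})$ for any $\e>0$.

\begin{thm}\label{thm:sharp}
For every $\la<0$, there are infinitely many linearly independent invariant measures, homogeneous of degree $\la$, none of which is a mixture of the measures $m^{\la',c}$.
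\end{thm}

\begin{rem}
{\rm(1)} The simplest new invariant measure is $m^{1,0}$, the intensity measure of the Brown-Resnick process \cite{BR}. It is also invariant under spatial shifts (Lemma \ref{lem:burke}), so the expectation of \cite{FQ} fails even among shift invariant measures.\\
{\rm(2)} We do not classify the homogeneous invariant measures of negative degree. By Theorem \ref{thm:class}, they are all that remains of the classification of locally finite invariant measures.
\end{rem}

Let us describe the related work that we build on. Taking total masses in Theorem \ref{thm:eigen} gives an exact moment formula. Its discrete counterparts are the identities of Rains \cite{Rains} and Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}; see also \cite{LS}. For $\la>0$, $\La(\la,0)$ is the known moment Lyapunov exponent \cite{DT}. A Brownian tent with exponential height appears in the upper tail field of the KPZ fixed point \cite{LZ}. The construction for Theorem \ref{thm:sharp} adapts to infinite measures the intertwining used in \cite{GRSS}, which originates in work of Ferrari and Martin.

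Gu and Quastel \cite{GQ} found an integration by parts formula for a single solution, and used it with Stein's equation to prove Brownian invariance. Formulas of this type for the O'Connell-Yor polymer, and their relation to coalescence, appear in \cite{RSZZ,GQX}. We need a version for several solutions and for shears. Our main observation is that the error term of this version has a sign when $\la>0$ (Lemma \ref{lem:sum}). For the components of degree $\la=0$ we rely on \cite{JRS,DS}.

Section 2 constructs the eigenmeasures by a semi-discrete approximation and proves Theorems \ref{thm:eigen} and \ref{thm:sharp}. Section 3 derives the integration by parts formulas. Section 4 applies them to prove Theorem \ref{thm:class}.

\section{Semi-discrete approximation and proofs of Theorems \ref{thm:eigen} and \ref{thm:sharp}}

\subsection{The Green's function}

Let $p(t,x)$ be the heat kernel and $K(s,y;t,x)$, $s<t$, the Green's function of \eqref{she}. Set $\hat K=K/p(t-s,x-y)$. Let $\G$ be the class of measurable $f$ with $\int|f|e^{-ay^2}dy<\infty$ for all $a>0$. For $f\in\G$, we have $Z^f(t,x)=\int f(y)K(0,y;t,x)dy$. We use the following facts from \cite{AJRS,MF}, omitting the time arguments when they are clear.
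\begin{itemize}
\item[(K1)] Almost surely, $K$ is continuous and positive, satisfies the Chapman-Kolmogorov equation and preserves $\X$. It depends only on the noise in $[s,t]$. It is totally positive: $K(y,x)K(y',x')\ge K(y',x)K(y,x')$ for $y>y'$, $x>x'$.
\item[(K2)] The law of the field $\hat K(s,\cdot+v;t,\cdot+v')$ does not depend on $(v,v')$. All positive and negative moments of $\hat K$ are finite, and bounded for bounded $t-s$.
\item[(K3)] The $n$th chaos of $K$ has the kernel $\prod_{j=0}^np(t_{j+1}-t_j,z_{j+1}-z_j)$ on $\{s<t_1<\dots<t_n<t\}$, where $(t_0,z_0)=(s,y)$ and $(t_{n+1},z_{n+1})=(t,x)$. Hence the Malliavin derivative of $K$ at $(\tau,z)$ is $K(s,y;\tau,z)K(\tau,z;t,x)$.
\end{itemize}
By (K2) and Jensen's inequality, for every $\alpha\in\R$ and every measure $\mu$ on $\R^2$ with $0<\int p\,d\mu<\infty$,
\begin{equation}\label{mom}
C^{-1}\Big(\int p\,d\mu\Big)^\alpha\le\E\Big(\int K\,d\mu\Big)^\alpha\le C\Big(\int p\,d\mu\Big)^\alpha .
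\end{equation}
Here $p=p(t-s,x-y)$, and $C$ depends only on $\alpha$ and a bound on $t-s$.

\subsection{Eigenmeasures of the semi-discrete polymer}

Let $a=c+\la/2$ and $b=c-\la/2$ be the drifts of $\log u$ under $\nu^{\la,c}$ on the left and on the right of the origin, and write $m_{a,b}=m^{\la,c}$. For a positive continuous function $U$, set
\[
I_Uf(x)=U(x)\int_{-\infty}^x\frac{f(y)}{U(y)}\,dy .
\]
This operator is unchanged when $U$ is multiplied by a constant. Let $\mathcal I_z$ be the Markov kernel $f\mapsto I_Uf$ with $U$ distributed under $\nu^{0,z}$. Put $q_{a,b}(z)=\Gamma(b-z)/\Gamma(a-z)$.

\begin{lem}\label{lem:burke}
Let $z<a\wedge b$. Given $(Y,U)$, let $Y^*=I_UY$, and let $U^*$ be $UY/Y^*$ normalized by $U^*(0)=1$.\\
{\rm(1)} The image of $m_{a,b}\otimes\nu^{0,z}$ under $(Y,U)\mapsto(Y^*,U^*)$ is $q_{a,b}(z)\,m_{a,b}\otimes\nu^{0,z}$.\\
{\rm(2)} $I_UI_Y=I_{Y^*}I_{U^*}$ on nonnegative functions.\\
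{\rm(3)} The image of $m_{a,b}$ under $f\mapsto f(\cdot+x)$ is $e^{\la cx}m_{a,b}$.
\end{lem}

\begin{proof}
(1) As in \eqref{tilt}, we take $(Y,U)$ with law $\nu^{\la,c}\otimes\nu^{0,z}$, and must find the law of $(Y^*/Y^*(0),U^*)$ under the weight $Y^*(0)^\la$.

Suppose first that $a=b$. By Dufresne's identity \cite{Duf}, $1/Y^*(0)$ has the Gamma$(a-z)$ law. By the Brownian Burke theorem \cite{OY}, $(Y^*/Y^*(0),U^*)$ has the law $\nu^{0,a}\otimes\nu^{0,z}$, and its restriction to $(-\infty,0]$ is independent of $Y^*(0)$.

In general, the picture on $(-\infty,0]$ is the one just described. So the weight has mass $q_{a,b}(z)$, and it changes neither the law of this restriction nor its independence of $Y^*(0)$. It turns the law of $1/Y^*(0)$ into Gamma$(b-z)$. The restriction to $[0,\infty)$ is a function of $Y^*(0)$ and of $(Y,U)|_{[0,\infty)}$. These now have the same joint law as when both drifts equal $b$, and they are independent of the restriction to $(-\infty,0]$. This proves (1).

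(2) Let $J=Y^*/U$. Then $J'=Y/U$, and $U^*/Y^*$ is proportional to $J'/J^2$. Hence both sides have the kernel $1_{\{y<x\}}U(x)(J(x)-J(y))/Y(y)$.

(3) For $x>0$, the weight $u(x)^\la$ has mean $e^{\la cx}$ and changes the drift on $[0,x]$ from $b$ to $a$. Negative $x$ follow by inversion.
\end{proof}

For $k\ge2$, let $a_1<\dots<a_k$ and $b_i>a_i$. We define $m_{\mathbf a,\mathbf b}$ recursively as the image of $m_{a_1,b_1}\otimes m'$ under
\[
(Y,f)\mapsto Y+I_Yf,
\]
where $m'$ is the measure associated with $(a_i,b_i)_{i\ge2}$. For $k=1$ we allow all $a_1,b_1\in\R$. Put $\la_i=a_i-b_i$, $c_i=(a_i+b_i)/2$ and $\la=\sum\la_i$.

\begin{lem}\label{lem:multi}
The measure $m_{\mathbf a,\mathbf b}$ is homogeneous of degree $\la$, say $m_{\mathbf a,\mathbf b}=e^{-\la r}dr\otimes\nu$. Almost everywhere, $\log f$ has asymptotic slopes $a_1$ at $-\infty$ and $\max_ib_i$ at $+\infty$. The kernel $\mathcal I_z$, $z<a_1\wedge b_1$, multiplies $m_{\mathbf a,\mathbf b}$ by $\prod_iq_{a_i,b_i}(z)$, and the shift by $x$ multiplies it by $e^{x\sum\la_ic_i}$. Finally, for $L$ large,
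\begin{equation}\label{Cu}
C(u):=\sup_y u(y)^\la e^{-L|\la||y|}\in L^1(\nu).
\end{equation}
\end{lem}

\begin{proof}
For $k=1$ this follows from Lemma \ref{lem:burke} and standard Brownian estimates. We proceed by induction. The slopes, the scaling and the shift rule are read off from $Y+I_Yf=Y(1+\int_{-\infty}^\cdot f/Y)$. By Lemma \ref{lem:burke}-(2),
\[
I_U(Y+I_Yf)=Y^*+I_{Y^*}(I_{U^*}f),
\]
so Lemma \ref{lem:burke}-(1) gives the eigenvalue of $\mathcal I_z$. On $(-\infty,0]$, $Y/Y(0)$ is distributed as under $\nu^{0,a_1}$. Therefore
\[
m_{\mathbf a,\mathbf b}(r\le0)\le(m_{a_1,b_1}\otimes m')\big(Y(0)\le1,\ I_Yf(0)\le1\big)
=\frac{m'(r\le0)}{|\la_1|}\prod_{i\ge2}q_{a_i,b_i}(a_1)<\infty,
\]
and $\nu$ is finite.

By the shift rule, $\nu[\sup_{[j,j+1]}u^\la]=e^{j\sum\la_ic_i}\nu[\sup_{[0,1]}u^\la]$ for $j\in\mathbb Z$. Since $(Y+I_Yf)/Y$ is increasing, $u(y)\ge Y(y)/Y(0)$ for $y\ge0$. The right side is still a geometric Brownian motion under $\nu$, because it does not enter the height at the origin. As $\la<0$, this proves \eqref{Cu}.
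\end{proof}

\subsection{Passage to the limit}\label{sec:limit}

Fix $t>0$. For $N\ge1$, let $\beta=\sqrt N$ and $n=\lfloor tN\rfloor+1$. Let $U_i(x)=e^{B_i(x)-(\beta+1/2)x}$ with independent Brownian motions $B_i$. Define the kernel $K_N$ by
\[
Z_N^f(x)=\int f(y)K_N(y,x)\,dy=\beta^n(I_{U_n}\cdots I_{U_1}f)(x+t\beta).
\]
This is the O'Connell-Yor polymer in the intermediate disorder scaling. The finite dimensional distributions of $K_N$ converge to those of $K(0,\cdot\,;t,\cdot)$; see \cite{GRSS}, and \cite{Nica} for a fixed starting point. Moreover $\E K_N(y,x)$ is a Gamma density, which converges locally uniformly to $p(t,x-y)$. For nonnegative fields, these two facts imply that
\begin{equation}\label{L1}
K_N\to K\quad\text{in law in }L^1(\mu)
\end{equation}
for every finite compactly supported measure $\mu$ on $\R^2$; see \cite{CK}.

Stirling's series gives
\[
\log\big(\beta^\la q_{a,b}(-\beta-\tfrac12)\big)=-\frac{\la c}\beta+\frac{\La(\la,c)}{\beta^2}+O(\beta^{-3}).
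\]
The first term cancels against the shift by $t\beta$. Hence, for $\nu$ as in Lemma \ref{lem:multi} and $N$ large,
\begin{equation}\label{eigN}
\int\nu(du)\,\E\Big[Z_N^u(0)^\la G\Big(\frac{Z^u_N}{Z^u_N(0)}\Big)\Big]=e^{t\La_N}\nu(G),\qquad \La_N\to\sum_i\La(\la_i,c_i).
\end{equation}
This identity itself supplies the moment bounds that we need. Put $e_L(y)=e^{L|y|}$.

\begin{lem}\label{lem:momN}
For all $L,\alpha\in\R$, $\limsup_N\E[Z_N^{e_L}(0)^\alpha]<\infty$.
\end{lem}

\begin{proof}
Let $\alpha\ge1$. Apply \eqref{eigN} to $\nu^{\alpha,c}$ with $G=1$, and use Jensen's inequality in $u$. This bounds $\E[Z_N^{\bar u_c}(0)^\alpha]$ for $\bar u_c(y)=e^{cy-(\alpha-1)|y|/2}$. Since $e_L\le\bar u_c+\bar u_{-c}$ for large $c$, all positive moments are bounded.

Now let $\alpha>0$, and take $u$ with law $\nu^{-4\alpha,0}$, independent of $K_N$. Schwarz's inequality gives $(Z_N^u)^2\le Z_N^{e_L}Z_N^{u^2/e_L}$, so that
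\[
\E[Z_N^{e_L}(0)^{-\alpha}]\le\E[Z_N^u(0)^{-4\alpha}]^{1/2}\,\E[Z_N^{u^2/e_L}(0)^{2\alpha}]^{1/2}.
\]
The first factor is bounded by \eqref{eigN}. The second is bounded by the positive case, because $\sup_y(u^2/e_{L+L'})$ has a finite moment of order $2\alpha$ for large $L'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eigen}]
We show more generally that $m_{\mathbf a,\mathbf b}$ is an eigenmeasure with exponent $\sum_i\La(\la_i,c_i)$. Let $G$ be a bounded continuous function of finitely many values of the profile. For $\nu$-a.e.\ $u$, the finite dimensional distributions of $Z_N^u$ converge to those of $Z^u(t)$. This follows from \eqref{L1}, with Lemma \ref{lem:momN} controlling large $|y|$. By \eqref{Cu},
\[
Z_N^u(0)^\la\le C(u)\,Z_N^{e_{\pm L}}(0)^\la,
\]
where $\pm$ is the sign of $\la$. The two factors are independent. The first is integrable and the second is bounded in $L^2$, so the product is uniformly integrable. We can therefore let $N\to\infty$ in \eqref{eigN}.
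\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Take an integer $k>\max(1,|\la|)$ and set $\ell=|\la|/k$. Choose $c_1<\dots<c_k$ with
\[
\frac{12}k\sum_ic_i^2=1-\ell^2,\qquad c_k-c_1<(k-1)\ell,
\]
and let $[a_i,b_i]=[c_i-\ell/2,c_i+\ell/2]$. Then $\sum_i\La(-\ell,c_i)=0$, so $m_{\mathbf a,\mathbf b}$ is invariant by the preceding proof.

Its two asymptotic slopes differ by $c_k-c_1+\ell<|\la|$. A mixture of the $m^{\la',c}$ which has degree $\la$ involves only $\la'=\la$, by uniqueness of the Laplace transform. Its slopes therefore differ by exactly $|\la|$, so $m_{\mathbf a,\mathbf b}$ is not such a mixture.

There is a continuum of admissible values of $a_1$, and $a_1$ is the smallest real zero of the meromorphic function $\prod_iq_{a_i,b_i}(z)$. Thus any finitely many of these measures with distinct $a_1$ have distinct eigenvalues for some $\mathcal I_z$, and are linearly independent.
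\end{proof}

\section{Integration by parts formulas}

In this section $T>0$ is fixed, $K(y,x)=K(0,y;T,x)$, and $Z^f$ without a time argument means $Z^f(T,\cdot)$. We consider functionals
\[
F=\Phi(V_1,\dots,V_d),\qquad V_i=\lan\fa_i,Z^{f_i}\ran,\qquad F_i=\partial_i\Phi(V_1,\dots,V_d),
\]
where $f_i\in\G$ and the $\fa_i$ are finite measures with compact support. We allow any $\Phi\in C^1$ such that $\Phi$ and $\nabla\Phi$ are bounded by a polynomial in the $|V_i|$ and in those $1/V_i$ for which $f_i$ and $\fa_i$ are nonnegative and nonzero. By \eqref{mom} and approximation, it suffices to prove Lemma \ref{lem:shift} and Proposition \ref{prop:shear} for $\Phi\in C_b^1$ and for initial data in $C_0^1(\R)$.

\subsection{Shifts of the noise}

\begin{lem}\label{lem:shift}
Let $g\in C_0^1(\R)$, and let $f\in C^1(\R)$ with $f,f'\in\G$. Then
\begin{multline*}
\E\Big[F\iint\big(f'(y)g(x)+f(y)g'(x)\big)K(y,x)\,dydx\Big]\\
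=\frac12\sum_i\E\Big[F_i\int\big(\sgn(x-x')+\sgn(y-y')\big)K(y',x)K(y,x')\\
\times f(y)f_i(y')g(x)\,dy\,dy'dx\,\fa_i(dx')\Big].
\end{multline*}
\end{lem}

\begin{proof}
We first prove the formula for $K_N$. The factor $\beta^n$ and the shift by $t\beta$ play no role, so we work with the kernel $H=H_{0,n}$. Here $H_{j,l}$ is the kernel of $I_{U_l}\cdots I_{U_{j+1}}$, and $H_j=H_{j-1,j}$.

Replace each $B_j$ by its convolution $B_j^\e$ with an even mollifier. Then $(\partial_x+\partial_y)H(y,x)$ is the integral, over paths $y=z_0<\dots<z_n=x$, of the path weight multiplied by
\[
\sum_j\big\{(B_j^\e)'(z_j)-(B_j^\e)'(z_{j-1})\big\}.
\]
We apply Gaussian integration by parts to this sum. Its covariance with the exponent of the same path vanishes, since the mollifier is even. Differentiating $F$ produces a second path $(z_j')$ from $y'$ to $x'$. As $\e\downarrow0$, the covariance with the exponent of that path converges boundedly and a.e.\ to
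\[
\sum_j\big(1_{\{z'_{j-1}<z_j<z'_j\}}-1_{\{z'_{j-1}<z_{j-1}<z_j'\}}\big).
\]
Checking the four possible orderings of the pairs $(u,u')$ and $(v,v')$, we see that a.e.
\begin{multline*}
H_j(u,v)H_j(u',v')\big(1_{\{u'<v<v'\}}-1_{\{u'<u<v'\}}\big)\\
=-\tfrac12\big(\sgn(u-u')+\sgn(v-v')\big)H_j(u',v)H_j(u,v').
\end{multline*}
After integration over the two paths, the $j$th term is therefore $-\frac12(\Theta_{j-1}-\Theta_j)$, where
\[
\Theta_j=\iint\sgn(z-z')H_{0,j}(y,z)H_{0,j}(y',z')H_{j,n}(z,x')H_{j,n}(z',x)\,dzdz'.
\]
The sum telescopes, and
\[
\Theta_0-\Theta_n=\big(\sgn(y-y')+\sgn(x-x')\big)H(y',x)H(y,x').
\]
Moving $\partial_x+\partial_y$ onto $f(y)g(x)$ gives the formula for $K_N$.

Let $\mu$ be the restriction of $dy\otimes(dx+\sum|\fa_i|)$ to a large compact set. The random variables on both sides are continuous functionals of $K_N\in L^1(\mu)$, and are uniformly integrable by Lemma \ref{lem:momN}. We conclude by \eqref{L1}.
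\end{proof}

\subsection{Shears of the noise}

Fix $f\in\X$ and write $Z=Z^f$. The \emph{backward polymer} $(X_s)_{0\le s\le T}$ is the continuous Markov process, in the fixed environment, whose transition density from $X_s=y$ to $X_{s'}=z$ is
\[
K(T-s',z;T-s,y)\,\frac{Z(T-s',z)}{Z(T-s,y)},\qquad s<s';
\]
see \cite{AJRS}. We write $\bP_x$ for its law with $X_0=x$. For $\fa\ge0$, we write $\bP_\fa$ for its law when $X_0$ has distribution $Z\fa/\lan\fa,Z\ran$. Two subscripts refer to two independent polymers $X,X'$. By (K1), the transition densities are totally positive. In particular, $X_{s'}$ is stochastically increasing in $X_s$. Set
\[
v_T=\frac{X_T-X_0}T,\qquad \Xi=\sgn(X_0-X_0')-\frac1T\int_0^T\sgn(X_s-X_s')\,ds .
\]

\begin{prop}\label{prop:shear}
Let $w,w_i$ be measurable functions of polynomial growth, let $f_i=w_if$, and let $g\in C_0^1(\R)$. Then
\begin{multline*}
\E\Big[F\Big(\lan-g',Z^{wf}\ran-\int g(x)Z(x)\bE_x[w(X_T)v_T]\,dx\Big)\Big]\\
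=-\frac12\sum_i\E\Big[F_i\iint Z(x)Z(x')\,\bE_{x,x'}\big[\Xi\,w_i(X_T)w(X_T')\big]\,g(x)dx\,\fa_i(dx')\Big].
\end{multline*}
\end{prop}

\begin{proof}
Let $f_0=wf$ and $Y_\e(s)=p(\e,\cdot)*Z^{f_0}(s,\cdot)$. Condition on the noise before time $s$, and apply Lemma \ref{lem:shift} on $[s,T]$ with the initial data $Y_\e(s)$ and $Z^{f_i}(s)$. Then average over $s\in(0,T)$ and let $\e\downarrow0$.

The term containing $g'$ converges to $\E[F\lan g',Z^{f_0}\ran]$ by \eqref{mom}. In the limit of the right side, the path from $x$ passes through $z'$ at time $s$ and ends with the weight $f_i$, while the path from $x'$ passes through $z$ and ends with $f_0$. The sign factor is $\sgn(x-x')-\sgn(z'-z)$, whose average over $s$ is $\Xi$. It remains to show that, in $L^2$,
\begin{equation}\label{J}
\int_0^T\!ds\iint g(x)\,\partial_zY_\e(s,z)K(s,z;T,x)\,dzdx\to\iint g(x)(y-x)f_0(y)K(y,x)\,dydx .
\end{equation}

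Write $\Delta t_j=t_{j+1}-t_j$ and $\Delta z_j=z_{j+1}-z_j$. By (K3), the $n$th chaos kernel of the left side is
\[
\sum_{j=0}^n\iint f_0(y)g(x)\,\Delta t_j\,\partial_zp(\Delta t_j+\e,\Delta z_j)\prod_{l\ne j}p(\Delta t_l,\Delta z_l)\,dydx .
\]
As $\e\downarrow0$, the function $\tau\,\partial_zp(\tau+\e,z)$ converges to $-zp(\tau,z)$ in $L^1\cap L^2$, with both norms bounded uniformly in $\e$ and $\tau\le T$. Since $-\sum_j\Delta z_j=y-x$, the limit is the kernel of the right side of \eqref{J}. We estimate the first and last factors in $L^1$ and the others in $L^2$. This bounds the $L^2(dz_1\cdots dz_n)$-norm of the kernel by
\[
C^{n+1}(n+1)\|f_0\|_2\|g\|_\infty\prod_{l=1}^{n-1}\Delta t_l^{-1/4}.
\]
The square of this bound is integrable over the time simplex, and the integrals are summable in $n$. Thus \eqref{J} follows by dominated convergence.
\end{proof}

We draw two consequences. The first is a formula for $h=\log Z$.

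\begin{cor}\label{cor:h}
Let $F$ be an admissible function of $Z(x_0),\dots,Z(x_d)$, and let $\partial_jF$ be its derivative in $h(x_j)$. Then, for $x\in\R$,
\[
\E\Big[F\Big(h(x)-h(0)-\int_0^x\bE_y[v_T]\,dy\Big)\Big]=-\frac12\sum_j\E\Big[\partial_jF\int_0^x\bE_{y,x_j}[\Xi]\,dy\Big].
\]
\end{cor}

\begin{proof}
Let $\eta_\e$ be a mollifier and $g=\eta_\e(y-\cdot)$. Apply Proposition \ref{prop:shear} to $F/\lan g,Z\ran$, with all weights equal to $1$. Differentiating the denominator contributes a multiple of $\bE_{g,g}[\Xi]$, which vanishes by antisymmetry. Hence
\[
\E\big[F\big((\log\eta_\e*Z)'(y)-\bE_g[v_T]\big)\big]=-\tfrac12\sum_j\E\big[\partial_jF\,\bE_{g,x_j}[\Xi]\big].
\]
Integrate in $y$ and let $\e\downarrow0$, using the continuity of $Z$ and \eqref{mom}.
\end{proof}

The second consequence is the key inequality. Its proof depends on the sign of $\la$.

\begin{lem}\label{lem:sum}
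Let $\la>0$, $g(x)=(R^2-x^2)_+^2$ and $V=\lan g,Z\ran$. With $\Cov_g$ and $\Var_g$ taken under $\bP_g$,
\[
0\le\E\big[V^\la\Cov_g(X_0,X_T)\big]\le\frac{R^2}{4T}\,\E\big[V^\la\Var_g(X_T)\big].
\]
\end{lem}

\begin{proof}
Let $\gamma(x)=-g'(x)/g(x)=4x/(R^2-x^2)$. Put
\[
\zeta=\gamma(X_0)-v_T,\qquad \mathcal B=\bE_{g,g}[\Xi X_T']=-\bE_{g,g}[\Xi X_T].
\]
We apply Proposition \ref{prop:shear} twice. First take $w(y)=y$ and $F=V^{\la-1}$. Then take $w=1$ and $F=V^{\la-2}\lan g,Z^{yf}\ran$. Since $\bE_{g,g}[\Xi]=0$, we obtain
\[
\E\big[V^\la\bE_g[X_T\zeta]\big]=-\frac{\la-1}2\E[V^\la\mathcal B],\qquad
\E\big[V^\la\bE_g[X_T]\bE_g[\zeta]\big]=\frac12\E[V^\la\mathcal B].
\]
Subtracting,
\begin{equation}\label{sumrule}
\E\big[V^\la\Cov_g(X_T,\zeta)\big]=-\frac\la2\,\E[V^\la\mathcal B].
\end{equation}

The function $\psi_s(y)=\bE[X_T\,|\,X_s=y]$ is increasing. Hence, by the Markov property,
\[
\mathcal B=\frac1{2T}\int_0^T\bE_{g,g}\Big[\big(\sgn(X_s-X_s')-\sgn(X_0-X_0')\big)\big(\psi_s(X_s)-\psi_s(X_s')\big)\Big]ds\ge0,
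\]
and \eqref{sumrule} is nonpositive. Since $\psi_0$ and $\gamma(x)-4x/R^2$ are increasing,
\[
\Cov_g(X_T,\gamma(X_0))\ge4R^{-2}\Cov_g(X_T,X_0)\ge0.
\]
In particular $\Cov_g(X_T,v_T)\le\Var_g(X_T)/T$, and the lemma follows.
\end{proof}

\section{Backward polymers and proof of Theorem \ref{thm:class}}

From now on, solutions start at a negative time and are observed at time $0$. Thus $Z(x)=Z(0,x)$, and $X_s$ is the position of the polymer at time $-s$. For deterministic $\kappa\in L^2$, let $\cN=\iint\kappa(s,y)\dot W(-s,y)\,dsdy$. By (K3), the derivative of $h(x)$ in the direction $\kappa$ is $\bE_x\int\kappa(s,X_s)ds$. We shall choose $\kappa$ so that this derivative is of order one while $\|\kappa\|_2\to0$, as in the Mermin-Wagner argument.

\subsection{Decomposition into homogeneous measures}

\begin{proof}[Proof of Theorem \ref{thm:class}-(1)]
Let $M_T=e^{-\La T}m\otimes\mathbb P$ be the joint measure of the initial value at time $-T$ and the noise on $[-T,0]$. Under $M_T$, the profile $Z=e^ru$ has the law $m$. For $s\le T$, the solution at time $-s$ and the noise on $[-s,0]$ have the joint law $M_s$.

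\medskip\noindent{\it Step 1.} We show that, for all $x\in\R$ and $R,\delta>0$,
\begin{equation}\label{tight}
\lim_{L\to\infty}\sup_{T\ge1}M_T\big(|r|\le R,\ \bP_x(|X_T|>LT)>\delta\big)=0.
\end{equation}
Take a nonnegative $g\in C_0^1$ which is positive on $[x-1,x+1]$. Let
\[
F=\chi_1(Z(0))\,\chi_2(\lan g+|g'|,Z\ran),
\]
with nonnegative $\chi_1\in C_0^1((0,\infty))$ and $\chi_2\in C_0^1(\R)$. Apply Proposition \ref{prop:shear} with $w=\sgn$ and $w_i=1$. All terms other than the one containing $|X_T|/T$ are bounded uniformly in $T\ge1$, and vanish outside a set of fixed finite measure. Therefore
\[
M_T\Big[F\int g(y)Z(y)\bE_y|X_T|\,dy\Big]\le CT .
\]
By stochastic monotonicity,
\[
\bP_x(|X_T|>LT)\le\frac{\int gZ\,\bE_y|X_T|\,dy}{LT\min\big(\int_{x-1}^xgZ,\int_x^{x+1}gZ\big)} .
\]
The law of $Z$ does not depend on $T$ and is finite on $\{|r|\le R\}$. Choosing $\chi_1$ and $\chi_2$ equal to $1$ on large compact sets, we obtain \eqref{tight}.

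\medskip\noindent{\it Step 2.} Define $\cN_T$ from
\[
\kappa_T(s,y)=\frac{1_{\{1\le s\le T,\ |y|\le s\sqrt{\log T}\}}}{s\log T},\qquad \|\kappa_T\|_2^2=\frac2{\sqrt{\log T}}.
\]
The derivative $Y_T(x)$ of $h(x)$ in this direction lies in $[0,1]$. By \eqref{tight},
\[
M_T\big[1_{\{|r|\le R\}}(1-Y_T(x))\big]\to0 .
\]
Let $\chi\in C_0^1$ and $\psi\in C_b^1$, and let $G$ be a $C_b^1$ function of finitely many values of $\log u$. Gaussian integration by parts gives
\begin{equation}\label{MW}
M_T\big[\chi(r)G(u)\psi(\cN_T)\cN_T\big]=M_T\big[\chi'(r)G(u)\psi(\cN_T)\big]+o(1),
\end{equation}
provided that $\psi$ has compact support or the left integrand is nonnegative.

Taking $G=1$, $\chi\ge0$ and $\psi=\tanh$, we see that $\cN_T$ is tight on each set $\{|r|\le R\}$. Let $\tilde m(dr,du,d\la)$ be a subsequential limit of the laws of $(r,u,\cN_T)$. Its $(r,u)$-marginal is $m$. By \eqref{MW} with $\psi\in C_0^1$, we have $(\partial_r+\la)\tilde m=0$ in the sense of distributions. Hence
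\[
\tilde m=e^{-\la r}dr\,\pi(d\la)\,\nu_\la(du)
\]
with probability measures $\nu_\la$. The measure $\pi$ is finite, since $m(|r|\le1)\ge2\pi(\R)$.

\medskip\noindent{\it Step 3.} For every $t$ and every Borel set $A$ of profiles, the eigenvalue equation says that
\[
\int e^{-\la r}\,\nu_\la T_t^\la(A)\,\pi(d\la)=e^{\La t}\int e^{-\la r}\nu_\la(A)\,\pi(d\la)\quad\text{for a.e.\ }r.
\]
By uniqueness of the Laplace transform, $\nu_\la T_t^\la=e^{\La t}\nu_\la$ for $\pi$-a.e.\ $\la$. By Fubini's theorem, for $\pi$-a.e.\ $\la$ this holds for a.e.\ $t>0$. The set of such $t$ is closed under addition, so it contains all $t>0$.
\end{proof}

\subsection{The tilted measure and the direction of the polymer}

In this subsection and the next, $\la>0$ is fixed, and $\nu$ is a probability measure such that $\nu T_t^\la=e^{\La t}\nu$ for all $t$.

For an integer $n\ge1$, let the normalized profile $u_n$ at time $-n$ and the noise on $[-n,0]$ have the law
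\[
e^{-\La n}Z^{u_n}(0)^\la\,\nu(du_n)\,\mathbb P(dW).
\]
These probability measures are consistent by the eigenvalue equation. They define a measure $\Q$, under which we have a solution on $(-\infty,0]$ and a polymer $(X_s)_{s\ge0}$. We normalize the solution by $Z(0)=1$, so that $Z$ has the law $\nu$.

Let $\F_n$ be generated by the $u_j$, $j\ge n$, and the noise before time $-n$. Suppose that $G(f,W)$ depends on the noise in $[-n,0]$ and is homogeneous of degree $\la$ in $f$. Then, by construction,
\begin{equation}\label{TP}
\E_\Q\big[G(Z(-n,\cdot),W)\,\big|\,\F_n\big]=\frac{\E[G(u_n,\cdot)]}{\E[Z^{u_n}(0)^\la]}.
\end{equation}
Here $G$ may also depend on $\F_n$-measurable variables. Thus linear relations between such expectations, valid for every initial value, carry over to $\Q$.

Let $\fa\ge0$ be a nonzero finite measure with compact support. On the support of $\fa$, $p(1,x-y)\le Cp(2,y)$. So \eqref{mom} gives
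\[
e^\La\,\nu[\lan\fa,u\ran^\la]=\int\nu(du)\,\E\lan\fa,Z^u(1)\ran^\la\le C\,\nu T_2^\la(1)<\infty .
\]
We can therefore define a probability measure $\Q^\fa$ proportional to $\lan\fa,Z\ran^\la\Q$. It is equivalent to $\Q$.

\begin{lem}\label{lem:dir}
There is a real random variable $\theta$, which is $\F_n$-measurable for every $n$ up to null sets, such that for all $\fa$ as above and all $s>0$,
\[
\E_{\Q^\fa}\bE_\fa\big[(v_s-\theta)^2\big]\le\frac4{(\la\wedge1)s}.
\]
\end{lem}

\begin{proof}
{\it Step 1.} By (K2), on a time interval of length $\tau$ the field $K(y,x)e^{\gamma(y-x)}$ has the same law as $e^{\gamma^2\tau/2}K(y-\gamma\tau,x)$. It also has the same law as $e^{\gamma^2\tau/2}K(y,x+\gamma\tau)$.

Let $s<n$ and $\xi\in\R$. Use the first form on $[-s,0]$ with $\gamma=\xi(1/s-1/n)$, and the second on $[-n,-s]$ with $\gamma=-\xi/n$. The two kernels are independent, and the intermediate variable is shifted by the same amount in both. Hence, for a fixed initial value, $\lan\fa,Z\ran\bE_\fa e^{\xi(v_s-v_n)}$ has the law of $e^{\xi^2(1/s-1/n)/2}\lan\fa,Z\ran$. By \eqref{TP},
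\[
\E_{\Q^\fa}\big[(\bE_\fa e^{\xi(v_s-v_n)})^\la\big]\le e^{\la\xi^2/(2s)}.
\]
By Jensen's inequality, the same holds with $\la\wedge1$ in place of $\la$. Any probability is at most its own $(\la\wedge1)$th power, so Chebyshev's inequality with $\xi=\pm\e s$ gives
\[
\E_{\Q^\fa}\bP_\fa(|v_s-v_n|>\e)\le2e^{-(\la\wedge1)s\e^2/2}.
\]
Thus $v_n$ converges in probability to a variable $\vartheta$ depending on the path, and the same bound holds for $|v_s-\vartheta|$. By the Borel-Cantelli lemma, $X_n/n\to\vartheta$ almost surely. Integrating the tail bound gives the asserted estimate with $\vartheta$ in place of $\theta$.

\medskip\noindent{\it Step 2.} We show that the environment determines $\vartheta$. For a compact interval $I$, set
\[
p_I=\bP_0(\vartheta\in I),\qquad f^I(y)=u_n(y)\,\bP(\vartheta\in I\,|\,X_n=y).
\]
Then $f^I$ is $\F_n$-measurable, and $p_I=Z^{f^I}(0)/Z^{u_n}(0)$. For a bounded open interval $J$, define $\cN_n$ from
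\[
\kappa_n(s,y)=\frac{1_{\{1\le s\le n,\ y/s\in J\}}}{s\log n},\qquad\|\kappa_n\|_2^2=\frac{|J|}{\log n}.
\]
The derivative of $\log Z^{f^I}(0)$ in this direction is
\[
Y_n^I=\bE_0\Big[\int\kappa_n(s,X_s)ds\,\Big|\,\vartheta\in I\Big]\in[0,1].
\]
Let $\ell=1$ if $I\subset J$, and $\ell=0$ if $I\cap\bar J=\emptyset$. In either case, Step 1 shows that $Y^I_n\to\ell$ in probability on $\{p_I>0\}$. Gaussian integration by parts with the weight $Z^{f^I}(0)^\la$, followed by \eqref{TP}, gives
\[
\E_\Q\big[p_I^\la\,(\cN_n-\la\ell)\tanh(\cN_n-\la\ell)\big]\le\|\kappa_n\|_2^2+\la\,\E_\Q\big[p_I^\la|Y^I_n-\ell|\big]\to0 .
\]
So $\cN_n\to\la\ell$ in probability on $\{p_I>0\}$.

Given disjoint compact intervals $I$ and $I'$, choose $J\supset I$ with $\bar J\cap I'=\emptyset$. Then $\cN_n\to\la$ on $\{p_I>0\}$, while $\cN_n\to0$ on $\{p_{I'}>0\}$. Hence these events are almost surely disjoint. Letting $I,I'$ range over rational intervals, we see that the law of $\vartheta$ under $\bP_0$ is a point mass, say at $\theta$.

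Under every $\bP_x$, $X_n$ has a positive density. Therefore $\bP(\vartheta=\theta\,|\,X_n=y)=1$ for a.e.\ $y$. This shows that $\theta$ is $\F_n$-measurable, and that $\bP_x(\vartheta=\theta)=1$ for all $x$.
\end{proof}

\subsection{Coalescence}

Set $S_s(x,x')=\bE_{x,x'}[\sgn(X_s-X_s')]$.

\begin{lem}\label{lem:coal}
For all $x,x'\in\R$, $S_s(x,x')\to0$ as $s\to\infty$, $\Q$-a.s.
\end{lem}

\begin{proof}
We may assume $x>x'$. Let $\rho_s$ and $\rho_s'$ be the densities of $X_s$ under $\bP_x$ and $\bP_{x'}$. By total positivity,
\[
D_s(y,y'):=\rho_s(y)\rho_s'(y')-\rho_s(y')\rho_s'(y)\ge0\quad\text{for }y>y'.
\]
We have
\[
S_s=\iint_{y>y'}D_s,\qquad \Delta_s:=\bE_xX_s-\bE_{x'}X_s=\iint_{y>y'}(y-y')D_s .
\]
For $s'>s$, the Markov property gives
\[
S_{s'}=\iint_{y>y'}D_s(y,y')\,\bE\big[\sgn(X_{s'}-X'_{s'})\,\big|\,X_s=y,X_s'=y'\big]\le S_s.
\]
Thus $S_s$ decreases to a limit $S_\infty\ge0$.

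\medskip\noindent{\it Step 1: $(\Delta_n)$ is tight under $\Q$.} Take $g$ as in Lemma \ref{lem:sum}, with $R\ge|x|+|x'|+1$. By Lemma \ref{lem:dir}, $\E_{\Q^g}\Var_g(X_n)\le Cn$. By Lemma \ref{lem:sum} and \eqref{TP}, it follows that
\[
\sup_n\E_{\Q^g}\Cov_g(X_0,X_n)<\infty.
\]
Since $y\mapsto\bE_yX_n$ is increasing,
\[
\Cov_g(X_0,X_n)\ge(x-x')\,\bP_g(X_0\ge x)\,\bP_g(X_0\le x')\,\Delta_n .
\]
The factor in front of $\Delta_n$ is positive and does not depend on $n$, which proves the claim.

\medskip\noindent{\it Step 2: a bound on one time step.} Write $(y,y',z,z')=(X_n,X_n',X_{n+1},X'_{n+1})$. With $\hat K$ taken on $[-n-1,-n]$, set
\[
\hat\varrho=\frac{\hat K(z',y)\hat K(z,y')}{\hat K(z,y)\hat K(z',y')},\qquad A_n=\bE_{x,x'}[1/\hat\varrho].
\]
We claim that $(A_n)$ is tight under $\Q$. Fix the initial value at time $-n-1$, and condition on the noise in $[-n,0]$. Then $Z(x)=\bar ZV$ and $Z(x')=\bar Z'V'$. Here $\bar Z,\bar Z'$ are constants, $V=\int\hat K\,d\sigma$ and $V'=\int\hat K\,d\sigma'$, and $\sigma,\sigma'$ are fixed probability measures. Moreover,
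\[
A_n=\frac1{VV'}\iint\frac{\hat K(z,y)\hat K(z',y')}{\hat\varrho}\,d\sigma\,d\sigma'.
\]
By (K2), \eqref{mom} and H\"older's inequality,
\[
\E[(VV')^{\la/2}A_n]\le C\le C'\,\E[(VV')^{\la/2}].
\]
Hence \eqref{TP} gives
\[
\E_\Q\big[(Z(x)Z(x'))^{\la/2}A_n\big]\le C'\,\E_\Q\big[(Z(x)Z(x'))^{\la/2}\big]<\infty
\]
uniformly in $n$, which proves the claim.

\medskip\noindent{\it Step 3.} Let $P$ be the transition density of the polymer from time $n$ to time $n+1$. On $\{y>y',\,z>z'\}$, put
\[
\varrho=\frac{P(y,z')P(y',z)}{P(y,z)P(y',z')}=e^{-(y-y')(z-z')}\hat\varrho\in[0,1],
\]
and let $\omega$ be the measure on this set with density
\[
D_n(y,y')P(y,z)P(y',z')(1-\varrho).
\]
By the Cauchy-Binet formula, the $(z,z')$-marginal of $\omega$ is $D_{n+1}$. Its $(y,y')$-marginal is at most $D_n$, and $\omega$ is dominated by the law of $(y,y',z,z')$ under $\bP_{x,x'}$. Moreover,
\[
S_n-S_{n+1}=2\int_{y>y',\,z>z'}D_n(y,y')P(y,z')P(y',z)\ge2\int\varrho\,d\omega.
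\]
Outside the three sets $\{y-y'>L\}$, $\{z-z'>L\}$ and $\{\hat\varrho<\delta\}$, we have $\varrho\ge\delta e^{-L^2}$. Since $\omega$ has mass $S_{n+1}$, it follows that
\[
S_{n+1}\le\frac{\Delta_n+\Delta_{n+1}}L+\delta A_n+\frac{e^{L^2}}{2\delta}(S_n-S_{n+1}).
\]
The last term tends to $0$ as $n\to\infty$. By Steps 1 and 2, the other two are small in probability, uniformly in $n$, when $L$ is large and $\delta$ is small. Hence $S_\infty=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:class}-(2) and Corollary \ref{cor}}

{\it Step 1.} We first identify $\nu$ when $\la>0$. Let $x_0=0$, and let $x_1,\dots,x_d$ be distinct and nonzero. Put $\xi_j=h(x_j)-h(0)$. Take $G\in C_0^1(\R^d)$ and $\psi\in C_0(\R)$.

Apply Corollary \ref{cor:h} with $T=n$, $x=x_i$ and $F=Z(0)^\la G(\xi)$. Multiply by the $\F_n$-measurable variable $\psi(\theta)$, and transfer the identity to $\Q$ by \eqref{TP}. We now let $n\to\infty$.

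For $y$ between $0$ and $x_i$, stochastic monotonicity gives
\[
|\bE_y[v_n]-\theta|\le\bE_0|v_n-\theta|+\bE_{x_i}|v_n-\theta|+|x_i|/n .
\]
On $\{G(\xi)\ne0\}$, $\Q$ is bounded by a multiple of $\Q^{\delta_{x_i}}$. So Lemma \ref{lem:dir} allows us to replace $\bE_y[v_n]$ by $\theta$. Lemma \ref{lem:coal} allows us to replace $\bE_{y,x_j}[\Xi]$ by $\sgn(y-x_j)$. Note that
\[
\partial_0F=Z(0)^\la\Big(\la G-\sum_{j\ge1}\partial_jG\Big),\qquad\int_0^x\sgn(y-x')\,dy=|x-x'|-|x'|.
\]
We obtain
\[
\E_\Q\Big[\psi(\theta)G(\xi)\Big(\xi_i-\theta x_i+\frac\la2|x_i|\Big)\Big]
=\sum_{j=1}^d\frac{|x_i|+|x_j|-|x_i-x_j|}2\,\E_\Q\big[\psi(\theta)\partial_jG(\xi)\big].
\]
This is Stein's equation for the Gaussian vector with means $\theta x_i-\la|x_i|/2$ and the covariance of $B$. Hence the conditional law of $Z$ given $\theta$ is $\nu^{\la,\theta}$, and $\nu$ is a mixture of the measures $\nu^{\la,c}$, $c\in\R$.

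\medskip\noindent{\it Step 2.} Let $m$ satisfy \eqref{growth}, and decompose it as in Section 4.1. Since
\[
m(0\le r\le R)=\int\pi(d\la)\int_0^Re^{-\la r}dr,
\]
the measure $\pi$ does not charge $(-\infty,0)$.

For $\pi$-a.e.\ $\la>0$, Step 1 applies to $\nu_\la$. If $\pi(\{0\})>0$, then $\La=0$, because $T_t^0$ preserves mass. In that case $\nu_0$ is an invariant probability measure of the recentered process, and hence a mixture of the $\nu^{0,c}$ by \cite{JRS} and \cite[Corollary 1.2]{DS}. Thus
\[
m=\int m^{\la,c}\,\Pi(d\la,dc)
\]
for a finite measure $\Pi$ on $[0,\infty)\times\R$.

Under $m^{\la,c}$, the two asymptotic slopes of $\log f$ determine $(\la,c)$. Therefore the mixing measure is unique. By Theorem \ref{thm:eigen} and this uniqueness, $e^{\La(\la,c)t}\Pi=e^{\La t}\Pi$. So $\Pi$ is carried by $\{\La(\la,c)=\La\}$, which completes the proof of Theorem \ref{thm:class}.

\medskip\noindent{\it Step 3.} Any measure dominated by $m$ inherits local finiteness and \eqref{growth}. Hence an invariant $m$ with these properties is extremal exactly when $\Pi$ is a point mass. Finally, $m(-R\le r\le0)$ grows exponentially unless $\Pi$ is carried by $\{\la=0\}$. This proves Corollary \ref{cor}. \qed

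\begin{thebibliography}{99}
\bibitem{AJRS} T. Alberts, C. Janjigian, F. Rassoul-Agha and T. Sepp\"al\"ainen, The Green's function of the parabolic Anderson model and the continuum directed polymer, arXiv:2208.11255.
\bibitem{BG} L. Bertini and G. Giacomin, Stochastic Burgers and KPZ equations from particle systems, Comm. Math. Phys. {\bf 183} (1997), 571--607.
\bibitem{BR} B. M. Brown and S. I. Resnick, Extreme values of independent stochastic processes, J. Appl. Probab. {\bf 14} (1977), 732--739.
\bibitem{CK} H. Cremers and D. Kadelka, On weak convergence of integral functionals of stochastic processes with applications to processes taking paths in $L_p^E$, Stochastic Process. Appl. {\bf 21} (1986), 305--317.
\bibitem{DT} S. Das and L.-C. Tsai, Fractional moments of the stochastic heat equation, Ann. Inst. Henri Poincar\'e Probab. Stat. {\bf 57} (2021), 778--799.
\bibitem{Duf} D. Dufresne, The distribution of a perpetuity, with applications to risk theory and pension funding, Scand. Actuar. J. (1990), 39--79.
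\bibitem{DS} A. Dunlap and E. Sorensen, Viscous shock fluctuations in KPZ, arXiv:2406.06502.
\bibitem{EJS} E. Emrah, C. Janjigian and T. Sepp\"al\"ainen, Right-tail moderate deviations in the exponential last-passage percolation, arXiv:2004.04285.
\bibitem{FQ} T. Funaki and J. Quastel, KPZ equation, its renormalization and invariant measures, Stoch. Partial Differ. Equ. Anal. Comput. {\bf 3} (2015), 159--220.
\bibitem{GRSS} S. Groathouse, F. Rassoul-Agha, T. Sepp\"al\"ainen and E. Sorensen, Jointly invariant measures for the Kardar-Parisi-Zhang equation, arXiv:2309.17276.
\bibitem{GQ} Y. Gu and J. Quastel, Integration by parts and invariant measure for KPZ, arXiv:2409.08465.
\bibitem{GQX} Y. Gu, J. Quastel and T. Xian, Height function covariance and point-to-line coalescence in the directed landscape, arXiv:2611.33444.
\bibitem{JRS} C. Janjigian, F. Rassoul-Agha and T. Sepp\"al\"ainen, Ergodicity and synchronization of the Kardar-Parisi-Zhang equation, arXiv:2211.06779.
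\bibitem{LS} B. Landon and P. Sosoe, Upper tail bounds for stationary KPZ models, arXiv:2208.01507.
\bibitem{LZ} Z. Liu and R. Zhang, An upper tail field of the KPZ fixed point, arXiv:2501.00932.
\bibitem{MF} G. R. Moreno Flores, On the (strict) positivity of solutions of the stochastic heat equation, Ann. Probab. {\bf 42} (2014), 1635--1643.
\bibitem{Nica} M. Nica, Intermediate disorder limits for multi-layer semi-discrete directed polymers, Electron. J. Probab. {\bf 26} (2021), arXiv:1609.00298.
\bibitem{OY} N. O'Connell and M. Yor, Brownian analogues of Burke's theorem, Stochastic Process. Appl. {\bf 96} (2001), 285--304.
\bibitem{Rains} E. M. Rains, A mean identity for longest increasing subsequence problems, arXiv:math/0004082.
\bibitem{RSZZ} F. Rassoul-Agha, X. Shen, R. Zhang and G. Zheng, Coalescence and fluctuations of O'Connell-Yor polymers via the free-energy correlation profile, arXiv:2609.02064.
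\end{thebibliography}

\end{document}
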